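\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problemBGL}{Problem (BGL)}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{coroalph}[thmalph]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title[Threshold functions modulo composite numbers]{The symmetric degree of threshold functions modulo composite numbers}
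\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $m$ be an integer with exactly $t\geq 2$ distinct prime divisors, and let $k\leq (n+1)/2$. We show that the least degree of a symmetric polynomial over $\Z/m\Z$ representing the threshold-$k$ function of $n$ variables is $n^{1/t+o(1)}k^{1-1/t}$, for both strong and weak representations. This removes the $abc$ conjecture from an upper bound of Bhatnagar--Gopalan--Lipton for $t=2$, extends that bound to all $t$, and carries their lower bound over from strong to weak representations. We also show that the term $o(1)$ cannot be omitted.
\end{abstract}

\maketitle

\section*{Introduction}

Let $m\geq 2$ be an integer and $f\colon\{0,1\}^n\to\{0,1\}$ a Boolean function. A polynomial $F$ in $n$ variables over $\Z_m=\Z/m\Z$ \emph{strongly represents} $f$ if $F$ and $f$ have the same zeros in $\{0,1\}^n$. It \emph{weakly represents} $f$ if $F(x)\neq F(y)$ whenever $f(x)\neq f(y)$. How small can the degree of such a polynomial be? The answer depends on the factorization of $m$. Modulo a fixed prime power, the function OR needs degree linear in~$n$. Barrington, Beigel and Rudich \cite{BBR} discovered that degree $O(n^{1/t})$ suffices if $m$ has $t$ distinct prime divisors, and that this is optimal for symmetric polynomials. Their construction underlies Grolmusz's set systems \cite{Gro} and Efremenko's locally decodable codes \cite{Efr}.

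The \emph{weight} of $x\in\{0,1\}^n$ is its number of ones. For $1\leq k\leq n$, the \emph{threshold function} $T_{n,k}$ takes the value $1$ exactly on the inputs of weight at least $k$. Thus $T_{n,1}$ is OR. For a symmetric function $f$, let $\Delta_m(f)$ (resp.\ $\delta_m(f)$) be the least degree of a \emph{symmetric} polynomial over $\Z_m$ that strongly (resp.\ weakly) represents $f$. Then $\delta_m(f)\leq\Delta_m(f)$. Bhatnagar, Gopalan and Lipton \cite{BGL} studied these degrees, and their work left the following open.

\begin{problemBGL}
For fixed $m$, determine the growth of $\Delta_m(T_{n,k})$ and $\delta_m(T_{n,k})$ in terms of $n$ and $k$, without unproved hypotheses.
\end{problemBGL}

\noindent They translate the problem into one about simultaneous communication protocols, and then into one about exponential Diophantine equations. For $m$ a product of two distinct primes, they prove $\Delta_m(T_{n,k})=O((nk)^{1/2+\eps})$ assuming the $abc$ conjecture, and they obtain this bound unconditionally for fixed $k$. They also show that strong representations need degree $\Omega(n^{1/t}k^{1-1/t})$, improving on a bound coming from work of Tsai \cite{Tsai}. For weak representations, the best lower bound we know of is $\Omega(\max(k,n^{1/t}))$, for $k$ up to a constant fraction of $n$, again from \cite{BGL}.

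Our main result solves Problem (BGL) up to a factor $n^{o(1)}$, for every modulus that is not a prime power.

\begin{thmalph}\label{thm:A}
Let $m$ have exactly $t\geq 2$ distinct prime divisors and let $\eps>0$. There are positive constants $c=c(m)$ and $C=C(m,\eps)$ such that, whenever $1\leq k\leq (n+1)/2$,
\begin{enumerate}[\rm(a)]
\item $\Delta_m(T_{n,k})\leq C\,n^{1/t+\eps}k^{1-1/t}$,
\item $\delta_m(T_{n,k})\geq c\,n^{1/t}k^{1-1/t}$.
\end{enumerate}
\end{thmalph}

\noindent Larger values of $k$ cause no further difficulty, see Remark~\ref{rem:largek}. Both bounds are proved for a wider class of functions, namely those whose zeros form a dense subset of an interval of $k$ weights.

In particular, every exponent between $1/t$ and $1$ occurs.

\begin{coroalph}\label{coro:B}
Let $m$ and $t$ be as above, $0\leq\alpha<1$ and $k=\lceil n^\alpha\rceil$. Then $\delta_m(T_{n,k})$ and $\Delta_m(T_{n,k})$ are both $n^{(1+(t-1)\alpha)/t+o(1)}$ as $n\to\infty$.
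\end{coroalph}

One might expect the lower bound in Theorem~\ref{thm:A} to be sharp up to a constant, as it is for OR. This is not so.

\begin{thmalph}\label{thm:C}
Let $m$ and $t$ be as above. There are positive constants $c'$, $C'$ and infinitely many $n$ such that $\delta_m(T_{n,k})\geq c'n$ for some $k\leq C'n(\log n)^{-1/(t-1)}$. For these pairs $(n,k)$, the degree exceeds $n^{1/t}k^{1-1/t}$ by a factor of order at least $(\log n)^{1/t}$.
\end{thmalph}

We now describe the proof. Its starting point is taken from \cite{BBR} and \cite{BGL}: modulo a power of a prime $p$, a symmetric polynomial of degree $d$ sees only the lowest digits of the $p$-adic expansion of the weight, namely the residue of the weight modulo a power of $p$ of size about $d$. So we have to understand several truncated expansions of one integer at the same time.

For the upper bound we use the polynomial of \cite{BGL} that tests whether all these residues are smaller than $k$. It can fail only if there are $t$ integers close to each other which are divisible by large powers of the respective primes. In Section~\ref{sec:1} we rule this out with the $p$-adic Subspace Theorem, uniformly in $k$.

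For the lower bound, the pigeonhole principle gives a large weight all of whose residues are small. As in \cite{BGL}, this already defeats a strong representation. A weak representation, however, may take different values on the weights below $k$, and can use them to detect that the residues disagree. Example~\ref{ex:15} shows that this may lower the degree by an arbitrarily large factor. In Section~\ref{sec:2} we get around this with the multidimensional Szemer\'edi theorem, and we also prove Theorem~\ref{thm:C}.

\section{Upper bounds}\label{sec:1}

After two preparatory sections, we prove Theorem~\ref{thm:A}(a) in Section~\ref{sec:upper}.

\begin{notation}
Throughout the paper, \fbox{$m=q_1\cdots q_t$ with $t\geq2$}, where $q_i=p_i^{e_i}$ for distinct primes $p_1,\dots,p_t$ and exponents $e_i\geq1$. For a prime $p$ and an integer $x\geq1$, we write $(x)_p$ for the largest power of $p$ dividing $x$.
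\end{notation}

\subsection{Background}\label{sec:background}
The facts in this section are well known, see \cite{BBR} and \cite{BGL}. We include their short proofs.

We regard a symmetric Boolean function as a function of the weight $w\in\{0,\dots,n\}$. Since only values on $\{0,1\}^n$ matter, all polynomials may be taken to be multilinear. A symmetric polynomial $F$ of degree at most $d$ is then a linear combination of the elementary symmetric polynomials of degree at most $d$. Its value on an input of weight $w$ is
\[
F(w)=\sum_{j=0}^{d}c_j\binom wj,\qquad c_j\in\Z_m,
\]
and we use this formula to define $F(w)$ for all integers $w\geq0$. The binomial coefficients form a $\Z$-basis of the integer-valued polynomials. Hence the functions on $\{0,\dots,n\}$ arising in this way are exactly the reductions modulo $m$ of integer-valued polynomials of degree at most $d$.

\begin{lemma}\label{lem:period}
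\begin{enumerate}[\rm(i)]
\item Let $p$ be a prime, $e\geq1$ and $0\leq j<p^a$. Then $w\mapsto\binom wj \bmod p^e$ has period $p^{a+e-1}$.
\item Let $F$ be a symmetric polynomial over $\Z_m$ of degree at most $D$, where $D\geq1$. For each $i$ there is a power $P_i$ of $p_i$ with $D<P_i\leq q_iD$ such that $w\mapsto F(w)\bmod q_i$ has period $P_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $P=p^{a+e-1}$. For $1\leq h<p^a$ we have $(h)_p\leq p^{a-1}$, so $\binom Ph=\frac Ph\binom{P-1}{h-1}$ is divisible by $p^e$. Therefore
\[
\binom{w+P}{j}=\sum_{h=0}^j\binom Ph\binom w{j-h}\equiv\binom wj\pmod{p^e}.
\]

(ii) Apply (i) with $a$ minimal such that $p_i^a>D$, and note that $p_i^{a-1}\leq D$.
\end{proof}

\begin{lemma}\label{lem:interpolation}
For each $i$, let $P_i$ be a power of $p_i$ and $g_i\colon\Z\to\F_{p_i}$ a function of period $P_i$. Then there is a symmetric polynomial $F$ over $\Z_m$ of degree less than $\max_iP_i$ such that
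\[
F(w)\equiv p_i^{e_i-1}g_i(w)\pmod{q_i}\qquad\text{for all $i$ and all }0\leq w\leq n.
\]
\end{lemma}

\begin{proof}
The matrix $\bigl(\binom wj\bigr)_{0\leq w,j<P_i}$ is unitriangular. So $g_i$ agrees on $\{0,\dots,P_i-1\}$ with an $\F_{p_i}$-linear combination of the functions $\binom wj$ with $j<P_i$. By Lemma~\ref{lem:period}(i) with $e=1$, the two agree for all $w\geq0$. Multiply the coefficients by $p_i^{e_i-1}$ and combine them by the Chinese remainder theorem.
\end{proof}

\subsection{$p$-parts of neighbouring integers}\label{sec:pparts}
Here we prove the number-theoretical estimate behind the upper bound. We need Schlickewei's $p$-adic version of Schmidt's Subspace Theorem, see \cite{Sch} and \cite[Section~7.2]{BG}. As usual, $|\cdot|_\infty$ is the ordinary absolute value, $|p|_p=1/p$, and $\|y\|=\max_j|y_j|_\infty$.

\begin{theorem}[Subspace Theorem]\label{thm:subspace}
Let $r\geq2$ and $\eps>0$, and let $S$ be a finite set consisting of $\infty$ and some primes. For each $v\in S$, let $L_{v,1},\dots,L_{v,r}$ be linearly independent linear forms on $\Q^r$. Then the non-zero $y\in\Z^r$ with
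\[
\prod_{v\in S}\prod_{j=1}^r|L_{v,j}(y)|_v\leq\|y\|^{-\eps}
\]
lie in finitely many proper subspaces of $\Q^r$.
\end{theorem}

\begin{notation}
For a vector $x=(x_1,\dots,x_t)$ of positive integers, set
\[
H(x)=\max_i x_i,\qquad K(x)=1+\max_{i,j}|x_i-x_j|,\qquad \Pi(x)=\prod_{i=1}^t(x_i)_{p_i}.
\]
\end{notation}

\begin{proposition}\label{prop:pparts}
For every $\eps>0$ there is a constant $C_0=C_0(m,\eps)\geq1$ such that
\[
\Pi(x)\leq C_0\,H(x)^{1+\eps}K(x)^{t-1}
\]
for all vectors $x$ of $t$ positive integers.
\end{proposition}

\begin{proof}
We show that, for every subspace $V$ of $\Q^t$, the inequality holds for all such $x\in V$ with a constant $C_V\geq1$ depending on $V$. The proposition is the case $V=\Q^t$. We use induction on $r=\dim V$, and write $\one=(1,\dots,1)$, $H=H(x)$ and $K=K(x)$.

\smallskip\noindent\textbf{Case 1: $\one\notin V$.}
The linear map $x\mapsto(x_i-x_1)_i$ is injective on $V$. Hence $H\leq AK$ for some constant $A$ depending only on $V$, and $\Pi(x)\leq H^t\leq A^{t-1}HK^{t-1}$.

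\smallskip\noindent\textbf{Case 2: $V=\Q\one$.}
All $x_i$ are equal. As the primes $p_i$ are distinct, $\Pi(x)$ divides $x_1=H$.

\smallskip\noindent\textbf{Case 3: $\one\in V$ and $r\geq2$.}
Let $X_1,\dots,X_t$ be the coordinate forms, restricted to $V$. None of them is zero, because $\one\in V$. Choose a set $I$ of $r$ indices such that the $X_j$, $j\in I$, form a basis of the dual space of $V$, and use them to identify $V$ with $\Q^r$. Then $x$ corresponds to the non-zero integer vector $y=(x_j)_{j\in I}$, and $\|y\|\leq H$.

Let $S=\{\infty,p_1,\dots,p_t\}$ and fix $j_0\in I$. At $\infty$ take the forms $X_{j_0}$ and $X_j-X_{j_0}$ for $j\in I\setminus\{j_0\}$. The product of their absolute values at $x$ is at most $HK^{r-1}$. At $p_i$ take $X_i$ together with $r-1$ of the forms $X_j$, $j\in I$, chosen so as to give a basis. Since $x$ is integral, the product of their $p_i$-adic absolute values at $x$ is at most $|x_i|_{p_i}=1/(x_i)_{p_i}$. Thus
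\[
\prod_{v\in S}\prod_{j=1}^r|L_{v,j}(y)|_v\leq\frac{HK^{r-1}}{\Pi(x)}.
\]
If $\Pi(x)>H^{1+\eps}K^{t-1}$, the right-hand side is less than $H^{-\eps}\leq\|y\|^{-\eps}$. By Theorem~\ref{thm:subspace}, all such $x$ lie in finitely many proper subspaces $V_1,\dots,V_s$ of $V$. By induction we may take $C_V=\max(1,C_{V_1},\dots,C_{V_s})$.
\end{proof}

\begin{remark}
For $t=2$, Proposition~\ref{prop:pparts} is essentially Ridout's theorem \cite{Rid}. It can replace the $abc$ conjecture here because the primes occurring to high powers are fixed. Diophantine approximation was already used in \cite{BGL} to treat fixed $k$. What we need in addition is the explicit dependence on $K(x)$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:A} for strong representations}\label{sec:upper}

\begin{definition}
Let $1\leq k\leq n$ and let $f\colon\{0,\dots,n\}\to\{0,1\}$ have zero set $Z(f)$. We say that $f$ has \emph{width at most $k$} if $Z(f)\subseteq\{a,\dots,a+k-1\}\subseteq\{0,\dots,n\}$ for some integer $a$.
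\end{definition}

For example, $T_{n,k}$ has width at most $k$, since $Z(T_{n,k})=\{0,\dots,k-1\}$.

\begin{proposition}\label{prop:upper}
Let $\eps>0$ and let $C_0$ be as in Proposition~\ref{prop:pparts}. If $f$ has width at most $k$, then
\[
\Delta_m(f)\leq m\,\bigl(C_0\,n^{1+\eps}k^{t-1}\bigr)^{1/t}.
\]
\end{proposition}

\begin{proof}
Let $Z(f)\subseteq J=\{a,\dots,a+k-1\}\subseteq\{0,\dots,n\}$. Put $D=(C_0n^{1+\eps}k^{t-1})^{1/t}$, so that $D\geq k$. Let $P_i$ be the least power of $p_i$ exceeding $D$. Then $P_i\leq mD$.

Define $g_i(w)=0$ if $w$ is congruent modulo $P_i$ to an element of $Z(f)$, and $g_i(w)=1$ otherwise. Lemma~\ref{lem:interpolation} gives a symmetric polynomial $F$ of degree less than $mD$ such that, for $0\leq w\leq n$, we have $F(w)=0$ if and only if $g_i(w)=0$ for all $i$. We claim that $F$ strongly represents $f$.

\smallskip\noindent\textbf{Weights in $J$.}
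Since $P_i>k$, the elements of $J$ are pairwise incongruent modulo $P_i$. So for $w\in J$ we have $F(w)=0$ if and only if $w\in Z(f)$.

\smallskip\noindent\textbf{Weights outside $J$.}
Suppose that $F(w)=0$ for some $w\in\{0,\dots,n\}\setminus J$. Then there are $z_1,\dots,z_t\in J$ with $w\equiv z_i\pmod{P_i}$. Put $x_i=|w-z_i|$. Each $x_i$ is a positive multiple of $P_i$, and $H(x)\leq n$. As all $z_i$ lie on the same side of $w$, we have $|x_i-x_j|=|z_i-z_j|$, so $K(x)\leq k$. Now Proposition~\ref{prop:pparts} gives
\[
D^t<P_1\cdots P_t\leq\Pi(x)\leq C_0\,n^{1+\eps}k^{t-1}=D^t,
\]
a contradiction.
\end{proof}

\section{Lower bounds}\label{sec:2}

We prove Theorem~\ref{thm:A}(b) in Section~\ref{sec:lower} and Theorem~\ref{thm:C} in Section~\ref{sec:linear}. Both are deduced from Proposition~\ref{prop:almostperiod}.

\subsection{Background}
We use the following case of the multidimensional Szemer\'edi theorem of Furstenberg and Katznelson \cite{FK}. Here $\mathbf e_1,\dots,\mathbf e_t$ is the standard basis of $\Z^t$.

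\begin{theorem}\label{thm:FK}
For every $\rho>0$ there is an integer $L=L(t,\rho)\geq2$ such that every subset of $\{0,\dots,L-1\}^t$ with at least $\rho L^t$ elements contains points $u,u+h\mathbf e_1,\dots,u+h\mathbf e_t$ for some integer $h$ with $1\leq h<L$.
\end{theorem}

We also need two elementary lemmas. The second is a form of Dirichlet's box principle.

\begin{lemma}\label{lem:shift}
Let $f\colon\{0,\dots,n\}\to\{0,1\}$ and $0\leq s<n$. Then $w\mapsto f(n-w)$ has the same value of $\delta_m$ as $f$. The function $f'(w)=f(w+s)$ on $\{0,\dots,n-s\}$ satisfies $\delta_m(f')\leq\delta_m(f)$.
\end{lemma}

\begin{proof}
The substitutions $w\mapsto n-w$ and $w\mapsto w+s$ preserve the set of integer-valued polynomials of degree at most $d$.
\end{proof}

\begin{lemma}\label{lem:dirichlet}
Let $\kappa>0$ be real and let $P_1,\dots,P_t\geq\kappa$ be integers. Then there are integers $w_0,y_1,\dots,y_t$ such that
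\[
P_1\leq w_0\leq P_1\cdots P_t\,(2/\kappa)^{t-1},
\]
and $w_0\equiv y_i\pmod{P_i}$ and $|y_i|<\kappa$ for all $i$.
\end{lemma}

\begin{proof}
For $i\geq2$, cover $[0,P_i)$ by $B_i=\lceil P_i/\kappa\rceil\leq2P_i/\kappa$ half-open intervals of length $\kappa$. Let $B=B_2\cdots B_t$. Among the $B+1$ numbers $0,P_1,\dots,BP_1$, there are two whose residues modulo $P_i$ lie in the same interval for every $i\geq2$. Let $w_0>0$ be their difference, and take $y_1=0$.
\end{proof}

\subsection{Common almost periods}
By Lemma~\ref{lem:period}, the reductions of a symmetric polynomial modulo $q_1,\dots,q_t$ are periodic. We show that, for a weak representation, no integer of moderate size is close to a multiple of each of these periods.

\begin{notation}
Fix $0<\eta\leq1$ and let \fbox{$L=L(t,\eta/(3m))$} be as in Theorem~\ref{thm:FK}.
\end{notation}

\begin{proposition}\label{prop:almostperiod}
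Let $1\leq k\leq n/2$, and suppose that $Z(f)\subseteq\{0,\dots,k-1\}$ and $|Z(f)|\geq\eta k$. Let $F$ be a symmetric polynomial weakly representing $f$, and let $P_i$ be a period of $F\bmod q_i$ for each $i$. Then there are no integers $w_0,y_1,\dots,y_t$ such that
\[
k\leq w_0\leq\frac n{2L},\qquad w_0\equiv y_i\pmod{P_i}\quad\text{and}\quad|y_i|\leq\frac k{tL}\quad\text{for all }i.
\]
\end{proposition}

\begin{proof}
Assume that such integers exist. Since $F$ takes at most $m$ values, it is constant on a subset $Y\subseteq Z(f)$ with $|Y|\geq\eta k/m$.

We first find $z\in Y$ and $1\leq h<L$ with $z+hy_i\in Y$ for all $i$, by a standard averaging argument. Let $U=\{0,\dots,L-1\}^t$, and write $u\cdot y=\sum_iu_iy_i$ for $u\in U$. Then $|u\cdot y|<k$. For each integer $z_0$ with $-k<z_0<2k$, put
\[
A(z_0)=\{u\in U\mid z_0+u\cdot y\in Y\}.
\]
For $u\in U$ and $z\in Y$, the integer $z-u\cdot y$ lies strictly between $-k$ and $2k$. Hence $\sum_{z_0}|A(z_0)|=L^t|Y|$. The sum has fewer than $3k$ terms, so $|A(z_0)|\geq\frac\eta{3m}L^t$ for some $z_0$. By Theorem~\ref{thm:FK}, this set contains points $u,u+h\mathbf e_1,\dots,u+h\mathbf e_t$ with $1\leq h<L$. Then $z=z_0+u\cdot y$ and $h$ are as required.

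Now consider the weight $w=z+hw_0$. We have $k\leq w\leq k+Lw_0\leq n$, so $f(w)=1$, whereas $f(z)=0$. For each $i$ we have $w\equiv z+hy_i\pmod{P_i}$. As $F$ is constant on $Y$, this gives
\[
F(w)\equiv F(z+hy_i)=F(z)\pmod{q_i}.
\]
Thus $F(w)=F(z)$ in $\Z_m$, contradicting that $F$ weakly represents $f$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A} for weak representations}\label{sec:lower}
Set
\[
c_1=\frac1{4Lm\,(2tL)^{t-1}}.
\]

\begin{proposition}\label{prop:lower}
Let $f$ have width at most $k$, and assume that $|Z(f)|\geq\eta k$ and \fbox{$k\leq c_1n$}. Then
\[
\delta_m(f)\geq\bigl(c_1\,nk^{t-1}\bigr)^{1/t}.
\]
\end{proposition}

\begin{proof}
Let $Z(f)\subseteq\{a,\dots,a+k-1\}\subseteq\{0,\dots,n\}$. One of the numbers $n-a$ and $a+k-1$ is at least $n/2$. By Lemma~\ref{lem:shift}, after reflecting if necessary and then shifting, we may replace $f$ by a function on $\{0,\dots,n'\}$, with $n'\geq n/2$, whose zero set has the same size and lies in $\{0,\dots,k-1\}$. Note that $k\leq 2c_1n'\leq n'/2$.

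Let $F$ be a symmetric polynomial of degree $d$ weakly representing this function, and put $D=\max(d,k)$. By Lemma~\ref{lem:period}(ii), $F\bmod q_i$ has a period $P_i$ with $D<P_i\leq q_iD$. We apply Lemma~\ref{lem:dirichlet} with $\kappa=k/(tL)$ and obtain $w_0,y_1,\dots,y_t$ with
\[
k<w_0\leq m\,(2tL)^{t-1}\frac{D^t}{k^{t-1}}.
\]
Proposition~\ref{prop:almostperiod} forces $w_0>n'/(2L)\geq n/(4L)$. Therefore
\[
D^t>c_1nk^{t-1}\geq k^t.
\]
So $D>k$, which means $D=d$, and the claim follows.
\end{proof}

For threshold functions, the boxed assumption can be removed.

\begin{corollary}\label{coro:lower}
Let $c_1$ be the above constant for $\eta=1$. If $1\leq k\leq(n+1)/2$, then $\delta_m(T_{n,k})\geq\frac{c_1}4\,n^{1/t}k^{1-1/t}$.
\end{corollary}

\begin{proof}
For $k\leq c_1n$ this follows from Proposition~\ref{prop:lower}. Let $k>c_1n$. As $k\leq n$, it suffices to show that $\delta_m(T_{n,k})\geq c_1n/4$. Put $k'=\lfloor c_1n/2\rfloor$.

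If $k'=0$, then $\delta_m(T_{n,k})\geq1>c_1n/2$, because $T_{n,k}$ is not constant. Otherwise $c_1n/4\leq k'\leq k$. Shifting by $k-k'$ turns $T_{n,k}$ into $T_{n',k'}$, where $n'=n-k+k'\geq n/2$. Then $k'\leq c_1n'$. By Lemma~\ref{lem:shift} and Proposition~\ref{prop:lower},
\[
\delta_m(T_{n,k})\geq\delta_m(T_{n',k'})\geq\bigl(c_1n'(k')^{t-1}\bigr)^{1/t}\geq k'\geq c_1n/4.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:largek}
Let $k>(n+1)/2$. Since $T_{n,k}(n-w)=1-T_{n,n+1-k}(w)$, we have $\delta_m(T_{n,k})=\delta_m(T_{n,n+1-k})$, and Theorem~\ref{thm:A} applies to the latter. For strong representations, $F(0)=\dots=F(k-1)=0$ forces the coefficients of $\binom w0,\dots,\binom w{k-1}$ in $F$ to vanish. Hence $k\leq\Delta_m(T_{n,k})\leq n$.
\end{remark}

\subsection{Thresholds of linear degree}\label{sec:linear}
If powers of $p_1,\dots,p_t$ happen to lie close together, we get a common almost period much smaller than the one guaranteed by Lemma~\ref{lem:dirichlet}. This leads to Theorem~\ref{thm:C}.

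\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take $\eta=1$ in the definition of $L$. By Dirichlet's theorem on simultaneous approximation, there are infinitely many positive integers $a_1$ for which there exist integers $a_2,\dots,a_t$ with
\[
\Bigl|a_1\frac{\log p_1}{\log p_i}-a_i\Bigr|\leq a_1^{-1/(t-1)}\qquad(2\leq i\leq t).
\]
Let $a_1$ be large, and put $W_i=p_i^{a_i}$ and $W=W_1$. Then there is a constant $A=A(m)>0$ such that, for all $i$,
\[
|W-W_i|\leq AW(\log W)^{-1/(t-1)}\leq W/2.
\]
Set
\[
n=2LW,\qquad k=\bigl\lceil tLAW(\log W)^{-1/(t-1)}\bigr\rceil.
\]
As $a_1$ is large, we have $k\leq W\leq n/2$, and $k\leq C'n(\log n)^{-1/(t-1)}$ for a constant $C'=C'(m)$.

Suppose that $T_{n,k}$ is weakly represented by a symmetric polynomial $F$ of degree $d\leq W/(2m)$. Then $d\geq1$. By Lemma~\ref{lem:period}(ii), $F\bmod q_i$ has a period $P_i$ which is a power of $p_i$ with $P_i\leq q_id\leq W/2\leq W_i$. So $P_i$ divides $W_i$. Now $w_0=W$ and $y_i=W-W_i$ contradict Proposition~\ref{prop:almostperiod}. Hence
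\[
\delta_m(T_{n,k})>\frac W{2m}=\frac n{4Lm}.
\]
The last assertion holds because $n/(n^{1/t}k^{1-1/t})=(n/k)^{(t-1)/t}$.
\end{proof}

The same coincidences show that weak and strong degrees of threshold functions need not have the same order of magnitude. In particular, Theorem~\ref{thm:A}(b) cannot be obtained by bounding $\Delta_m(T_{n,k})$ by a constant multiple of $\delta_m(T_{n,k})$.

\begin{example}[An unbounded gap]\label{ex:15}
Let $m=15$ and fix $s\geq1$. Since $\log3/\log5$ is irrational, there are $a,b>s$ such that $W=3^a$ and $W'=5^b$ satisfy
\[
0<y=W-W'<15^{-s}\,W/4.
\]
Let $n=\lfloor3W/2\rfloor$ and $k=2y$. We show that $\Delta_{15}(T_{n,k})/\delta_{15}(T_{n,k})>3^s/10$.

Suppose that a symmetric polynomial $F$ of degree at most $W'/5$ strongly represents $T_{n,k}$. By Lemma~\ref{lem:period}(ii), $F\bmod3$ has period $W$ and $F\bmod5$ has period $W'$. Then $F(W)\equiv F(0)=0\pmod3$ and $F(W)\equiv F(y)=0\pmod5$, although $k\leq W\leq n$. So $\Delta_{15}(T_{n,k})>W'/5>W/10$.

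For the weak degree, put $P=W/3^s$ and $Q=W'/5^s$, so that $k\leq Q<P$. Let $g(r)=0$ for $0\leq r<y$, let $g(r)=1$ for $y\leq r<2y$, and let $g(r)=2$ for $r\geq 2y$. Lemma~\ref{lem:interpolation} gives a symmetric polynomial $F$ of degree less than $P$ with
\[
F(w)\equiv g(w\bmod P)\pmod3,\qquad F(w)\equiv g(w\bmod Q)\pmod5.
\]
For $w<k$ we have $F(w)\in\{0,1\}$. Suppose that $F(w)\in\{0,1\}$ for some $w$ with $k\leq w\leq n$. Then $w=uP+r=vQ+r'$ with $0\leq r,r'<k$ and $|r-r'|<y$. Moreover $1\leq u\leq\frac32\cdot3^s$ and $1\leq v\leq2\cdot5^s$. From
\[
r'-r=uP-vQ=W\Bigl(\frac u{3^s}-\frac v{5^s}\Bigr)+\frac{vy}{5^s}
\]
we get $|u/3^s-v/5^s|<3y/W<15^{-s}$. Hence $u/3^s=v/5^s$, and this number is an integer, so it equals $1$. But then $r'-r=y$, a contradiction. Thus $F$ weakly represents $T_{n,k}$, and $\delta_{15}(T_{n,k})<W/3^s$.
\end{example}

\section*{Conclusion and open questions}

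It remains to put the two bounds together.

\begin{proof}[Proof of Theorem~\ref{thm:A} and Corollary~\ref{coro:B}]
Part (a) is Proposition~\ref{prop:upper} for $f=T_{n,k}$, and part (b) is Corollary~\ref{coro:lower}. For $\alpha<1$ and large $n$ we have $\lceil n^\alpha\rceil\leq(n+1)/2$. So Corollary~\ref{coro:B} follows from $\delta_m\leq\Delta_m$ by letting $\eps$ tend to $0$.
\end{proof}

The constant $C$ in Theorem~\ref{thm:A} is ineffective, since it comes from the Subspace Theorem. We do not know an effective version, nor whether the factor $n^\eps$ can be replaced by a power of $\log n$. By Theorem~\ref{thm:C}, the exponent of such a power would have to be at least $1/t$.

Theorem~\ref{thm:A}(a) is also an upper bound for polynomials that need not be symmetric, but our lower bounds use symmetry in an essential way. Without it, the correct order of the degree is not known even for $k=1$, see \cite{TB}.

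\end{document}
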